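\documentclass[a4paper,11pt]{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{Thm}{Theorem}[section]
\newtheorem{Lem}[Thm]{Lemma}
\newtheorem{Prop}[Thm]{Proposition}
\theoremstyle{definition}
\newtheorem{Rem}[Thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\hza}{H_{za}}
\newcommand{\Lp}{\Lambda_p}
\newcommand{\oB}{\overline{B}}
\renewcommand{\phi}{\varphi}
\DeclareMathOperator{\sgn}{sgn}

\begin{document}

\title{A short proof of the Gir\~ao--Weth theorem\\
on Poincar\'e--Sobolev extremals in a ball}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent Gir\~ao and Weth described the functions of zero average which minimize $\|\nabla u\|_2/\|u\|_p$ on a ball, for subcritical or critical $p\ge2$. These functions have an axis of symmetry and increase strictly along it. They are antisymmetric and essentially unique for $p$ near $2$, and in the disk they are not antisymmetric for large $p$. We give a short proof of the whole theorem. The main point is that monotonicity along the axis follows in a few lines from a maximum principle in a half-ball, applied to the angular derivatives of $u$ about all the points of the axis. Moving planes, unique continuation and a Hopf lemma at corners are not needed.
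\end{abstract}

\section{Introduction and main result}
\label{sec:intro}

Let $B$ be the open unit ball of $\R^N$, $N\ge2$. Let $2\le p\le 2^*=2N/(N-2)$ if $N\ge3$, and $2\le p<\infty$ if $N=2$. We write $\hza$ for the Hilbert space of functions in $H^1(B)$ with zero average, normed by $\|\nabla u\|_2$. The Poincar\'e--Sobolev inequality says that
\begin{equation}
\label{eq:min}
\Lp=\inf_{u\in\hza\setminus\{0\}}\frac{\|\nabla u\|_2^2}{\|u\|_p^2}
\end{equation}
is positive, and its extremal functions are the minimizers of this quotient. It is convenient to take \emph{all integrals and norms on $B$ with respect to the probability measure $dx/|B|$}. This does not change the minimizers. It makes $\|u\|_p$ nondecreasing in $p$, so that $\Lp\le\Lambda_2$.

On an interval the corresponding problem can be treated by ordinary differential equations. A series of papers ending with Nazarov~\cite{N} showed that the minimizers are strictly monotone, and that they are odd about the midpoint exactly when $p\le6$. The ball was studied by Gir\~ao and Weth~\cite{GW}. Here minimizers exist by compactness for subcritical $p$, and by \cite[Proposition~1.2]{GW} for $p=2^*$. We are concerned only with their shape.

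Call a minimizer $u$ \emph{normalized} if $\|u\|_p=1$. It is then a weak solution of
\begin{equation}
\label{eq:EL}
-\Delta u=f(u)+\mu\quad\text{in }B,\qquad \partial_\nu u=0\quad\text{on }\partial B,
\end{equation}
where $f(s)=\Lp|s|^{p-2}s$ and $\mu$ is a constant depending on $u$. Since $f$ is locally $C^{1,\alpha}$ and has at most critical growth, standard elliptic regularity shows that weak solutions of (\ref{eq:EL}) belong to $C^3(\oB)$. (For $p=2^*$ the bootstrap starts with the Brezis--Kato iteration~\cite{BK}; see \cite[Section~2]{ST} for an account with Neumann conditions.) Our purpose is to give a simple proof of the following result.

\begin{Thm}[Gir\~ao and Weth {\cite[Theorem~1.3]{GW}}]
\label{thm:main}
Let $N$ and $p$ be as above. For every minimizer $u$ of {\rm(\ref{eq:min})} there is a unit vector $e$ with the following properties.
\begin{itemize}
\item[{\rm(a)}] $u$ is a function of $r=|x|$ and $\theta=\arccos(x\cdot e/|x|)$ alone.
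\item[{\rm(b)}] $\partial_\theta u<0$ whenever $0<r\le1$ and $0<\theta<\pi$.
\item[{\rm(c)}] The directional derivative $\partial_eu$ is positive on $\oB\setminus\{\pm e\}$. For each unit vector $\tau\perp e$, the derivative $\partial_\tau u$ has exactly four nodal domains.
\item[{\rm(d)}] If $p<p_1$, where $p_1>2$ depends only on $N$, then $u$ is antisymmetric, that is, $u(x-2(x\cdot e)e)=-u(x)$. In this range the only minimizers which are symmetric about the axis $\R e$ are the nonzero multiples of $u$.
\item[{\rm(e)}] If $N=2$ and $p>p_2$, where $p_2$ is an absolute constant, then $u$ is not antisymmetric.
\end{itemize}
\end{Thm}

\begin{Rem}
(i) By a nodal domain of $w\in C(\oB)$ we mean a connected component of $\{x\in\oB:w(x)\ne0\}$. Using $B$ instead of $\oB$ gives the same number of components, because a small ball about a point of $\partial B$ meets $B$ in a connected set.

(ii) The proof identifies $e$ as the direction of the first moment
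\[
m(u):=\int_B x\,u(x)\ \in\R^N .
\]

(iii) No result of \cite{GW} is used. Apart from the regularity just mentioned and basic facts on Sobolev spaces, we need only the strong maximum principle and Hopf's lemma in their classical form \cite[Lemma~3.4 and Theorem~3.5]{GT}: if $w\in C^2(\Omega)\cap C^1(\overline\Omega)$ is nonnegative, superharmonic and not identically zero in a domain $\Omega$, then $w>0$ in $\Omega$, and $\partial_\nu w<0$ at every zero of $w$ on the smooth part of $\partial\Omega$.
\end{Rem}

Several parts of the theorem have counterparts in later work. Axial symmetry and nonradiality were proved for least energy solutions of related Neumann problems by Parini and Weth~\cite{PW} and by Salda\~na and Tavares~\cite{ST}. Axial symmetry and the loss of antisymmetry in the disk were studied for other functionals in \cite{BCGM,BCCM}. Recently Greco and Weth~\cite{GrW} showed that nonconstant radial solutions of autonomous Neumann problems in $B$ have Morse index at least $N+1$, and Zhang~\cite{Z} proved that minimizers of (\ref{eq:min}) are not antisymmetric when $N=3$ and $p$ is near $6$. For part (c), and hence for the full theorem, the only earlier proof we know is the original one.

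We now describe the argument and compare it with that proof. The hardest step in \cite{GW} is the inequality $\partial_eu>0$. There the second variation on a Nehari manifold, a boundary identity for $\nabla u$ and unique continuation are combined to show that $\{\partial_eu<0\}$ is connected. This set therefore misses a half-ball, and the method of moving planes then shows that it is empty. The case $p=2$ is computed separately. We replace all of this by one observation. Take $e=e_N$ and consider
\begin{equation}
\label{eq:wt}
w_t=x_1u_{x_N}-(x_N-t)\,u_{x_1},\qquad -1<t<1,
\end{equation}
the derivative of $u$ along the rotations about the point $te_N$ in the $(x_1,x_N)$-plane. By (b) and the Neumann condition, $w_t\ge0$ on the boundary of the half-ball $\{x_1>0\}$. A maximum principle gives $w_t\ge0$ inside. At any given point we may then choose $t=x_N$, and we obtain $u_{x_N}\ge0$. The same maximum principle excludes radial minimizers and counts the nodal domains of $\partial_\tau u$. Angular derivatives about a variable centre are a known tool for studying critical points of planar Neumann solutions; see Miyamoto~\cite{M} for semilinear equations in the disk, and Judge and Mondal~\cite{JM} for eigenfunctions of triangles.

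The other steps shorten arguments of \cite{GW}. The maximum principle is proved by inserting a truncated odd solution into the second variation, as is done for $\partial_\tau u$ in \cite[Section~5]{GW}; testing with $x_1$ takes the place of unique continuation. For (a) we use, like \cite{GW}, the polarization argument of Bartsch, Weth and Willem~\cite{BWW}, and we locate the axis by the familiar device of a centre of mass. Part (b) comes from applying Hopf's lemma to $w_0$ at smooth boundary points, so the corner version proved in the appendix of \cite{GW} is not required. Part (d) is again obtained by letting $p\to2$, but H\"older's inequality for $u\pm v$ replaces the uniform Schauder estimates, the limit of the linearized equations and the explicit eigenfunctions. For (e) we keep the test function of \cite{GW}, and we replace the asymptotics of Ren and Wei~\cite{RW} by the fact that $H^1(B)\not\subset L^\infty(B)$.

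Section~\ref{sec:nodal} contains the maximum principle. Parts (a) and (b) are proved in Section~\ref{sec:axial}, and parts (c), (d) and (e) in Sections~\ref{sec:monotone}, \ref{sec:near2} and~\ref{sec:large}.

Throughout, $e_1,\dots,e_N$ is the standard basis. For a unit vector $a$ we put $\sigma_a(x)=x-2(x\cdot a)a$ and $B_a=\{x\in B:x\cdot a>0\}$. We also write $D=B_{e_1}$ and $\Gamma=\{x\in\partial B:x_1>0\}$.

\section{Nodal domains for the linearized equation}
\label{sec:nodal}

Let $u$ be a normalized minimizer. Infinitesimal translations and rotations commute with $\Delta$. Hence the partial derivatives $u_{x_i}$ and the functions $w_t$ of (\ref{eq:wt}) are solutions, of class $C^2(\oB)$, of
\begin{equation}
\label{eq:lin}
-\Delta w=Vw\quad\text{in }B,\qquad V:=f'(u)=(p-1)\Lp|u|^{p-2}\ge0 .
\end{equation}
For $p=2$ we read $|u|^{p-2}$ as $1$. We will use the maximum principle in the following form.

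\begin{Lem}
\label{lem:nodal}
Suppose that $u$ is even in $x_1$, and let $w\in C^2(\oB)$ be a solution of {\rm(\ref{eq:lin})} which is odd in $x_1$. Then every nodal domain of $w$ meets $\partial B$.
\end{Lem}

\begin{proof}
On the space $X$ of Lipschitz functions on $\oB$ which are odd in $x_1$, consider the bilinear form
\[
Q(\phi,\psi)=\int_B(\nabla\phi\cdot\nabla\psi-V\phi\psi).
\]
If $\phi\in X$, then $\phi$, $\nabla u\cdot\nabla\phi$ and $|u|^{p-2}u\phi$ are odd in $x_1$, so their integrals vanish. Thus $u+s\phi\in\hza$, and Taylor's formula gives, as $s\to0$,
\[
0\le\|\nabla(u+s\phi)\|_2^2-\Lp\|u+s\phi\|_p^2=s^2Q(\phi,\phi)+o(s^2).
\]
So $Q$ is positive semidefinite on $X$.

Suppose that a nodal domain $U$ of $w$ does not meet $\partial B$. Then $U$ is open, $w=0$ on $\partial U$, and $U$ lies on one side of $\{x_1=0\}$. Changing the sign of $w$ if necessary, we have $x_1w>0$ on $U$ and on its mirror image $U'=\sigma_{e_1}(U)$. Let $\phi=w$ on $U\cup U'$ and $\phi=0$ elsewhere. Then $\phi\in X$ and $\phi=0$ on $\partial B$, so (\ref{eq:lin}) gives $Q(\phi,\phi)=Q(w,\phi)=0$. By the Cauchy--Schwarz inequality for $Q$ we get $Q(\phi,x_1)=0$, that is,
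\[
\int_BVx_1\phi=\int_B\phi_{x_1}=0 .
\]
Since $V\ge0$ and $x_1\phi>0$ wherever $\phi\neq0$, it follows that $V\phi\equiv0$. Hence $\|\nabla\phi\|_2^2=Q(\phi,\phi)=0$, which is absurd because $\phi$ is not constant.
\end{proof}

\section{Axial symmetry and angular monotonicity}
\label{sec:axial}

Parts (a) and (b) of Theorem~\ref{thm:main} are contained in the next statement.

\begin{Prop}
\label{prop:axial}
Every minimizer $u$ of {\rm(\ref{eq:min})} has $m(u)\ne0$, and it satisfies {\rm(a)} and {\rm(b)} with $e=m(u)/|m(u)|$.
\end{Prop}

We may assume that $u$ is normalized. We first compare the values of $u$ on a sphere.

\begin{Lem}
\label{lem:sign}
If $|y|=|z|<1$, then $\sgn\bigl(u(y)-u(z)\bigr)=\sgn\bigl(m(u)\cdot(y-z)\bigr)$, where $\sgn0=0$.
\end{Lem}

\begin{proof}
Let $y\ne z$, and put $a=(y-z)/|y-z|$, $\sigma=\sigma_a$ and $d=u-u\circ\sigma$. Then $y\in B_a$ and $\sigma(y)=z$. The polarization $u^*$ of $u$ is the Lipschitz function equal to $\max\{u,u\circ\sigma\}$ on $B_a$ and to $\min\{u,u\circ\sigma\}$ on $B\setminus B_a$. It agrees with $u\circ\sigma$ on the $\sigma$-invariant set $\{(x\cdot a)\,d(x)<0\}$ and with $u$ off this set, and the same is true almost everywhere for the gradients. So $u^*$ has the same average, $L^p$-norm and Dirichlet integral as $u$. It is therefore a normalized minimizer, and $u^*$ and $u^*\circ\sigma$ are classical solutions of (\ref{eq:EL}) with a common constant $\mu$. In $B_a$ we have $|d|=u^*-u^*\circ\sigma$, whence
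\[
-\Delta|d|=f(u^*)-f(u^*\circ\sigma)\ge0\qquad\text{in }B_a .
\]
By the strong maximum principle, $d$ vanishes either everywhere or nowhere in $B_a$. Thus $\sgn d$ is constant in $B_a$, and the identity
\[
m(u)\cdot a=\int_{B_a}(x\cdot a)\,d(x)
\]
shows that the constant is $\sgn(m(u)\cdot a)$. Since $d(y)=u(y)-u(z)$, the lemma follows.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:axial} (completed)]
Suppose that $m(u)=0$. Then $u$ is radial by Lemma~\ref{lem:sign}, and the Neumann condition gives $\nabla u=0$ on $\partial B$. By Lemma~\ref{lem:nodal}, $u_{x_1}$ has no nodal domain, so $u_{x_1}\equiv0$. Being radial, $u$ is constant, which is impossible in $\hza\setminus\{0\}$.

Hence $m(u)\ne0$, and after a rotation $e=e_N$. By Lemma~\ref{lem:sign} and continuity, $u$ depends only on $r$ and $\theta$ in $\oB$, which is (a). The lemma also shows that $u$ is strictly decreasing in $\theta$ for $0<r<1$. Since $x_N=r\cos\theta$, the chain rule gives
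\begin{equation}
\label{eq:grad}
\nabla u=h\,e_N-k\,x\quad\text{on }\oB\setminus\R e_N,\qquad\text{where }\ h=-\frac{\partial_\theta u}{r\sin\theta}\ge0
\end{equation}
and $k$ is another scalar function. Consequently
\begin{equation}
\label{eq:w0}
w_0=x_1u_{x_N}-x_Nu_{x_1}=x_1h\qquad\text{on }D\cup\Gamma .
\end{equation}
So $w_0$ is nonnegative and not identically zero in $D$, and it is superharmonic there by (\ref{eq:lin}). The vector field $x_1\partial_{x_N}-x_N\partial_{x_1}$ commutes with $x\cdot\nabla$ and is tangent to $\partial B$, where $x\cdot\nabla u=0$. Hence $\partial_\nu w_0=0$ on $\Gamma$. The strong maximum principle gives $w_0>0$ in $D$, and Hopf's lemma gives $w_0>0$ on $\Gamma$. Evaluating (\ref{eq:w0}) at $r(\sin\theta\,e_1+\cos\theta\,e_N)$, we obtain (b).
\end{proof}

\section{Strict monotonicity along the axis}
\label{sec:monotone}

We come to part (c) of Theorem~\ref{thm:main}.

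\begin{Prop}
\label{prop:monotone}
Let $u$ and $e$ be as in Proposition~{\rm\ref{prop:axial}}, and let $\tau\perp e$ be a unit vector. Then
\begin{itemize}
\item[{\rm(i)}] $\partial_eu>0$ on $\oB\setminus\{\pm e\}$;
\item[{\rm(ii)}] $\partial_\tau u$ has exactly four nodal domains.
\end{itemize}
\end{Prop}

\begin{proof}
We may assume that $u$ is normalized, $e=e_N$ and $\tau=e_1$. Then $u$ is even in $x_1$, while $u_{x_1}$ and $w_t=w_0+tu_{x_1}$ are odd in $x_1$, so Lemma~\ref{lem:nodal} applies to them. On $\partial B\setminus\{\pm e_N\}$ we have $h>0$ by (b), and the condition $x\cdot\nabla u=0$ means that $k=hx_N$ in (\ref{eq:grad}). On this set, therefore,
\begin{equation}
\label{eq:bdry}
u_{x_N}=h\,(1-x_N^2),\qquad u_{x_1}=-h\,x_1x_N,\qquad w_t=h\,x_1(1-tx_N).
\end{equation}

(i) Let $|t|<1$. The nodal domain of $w_t$ through a point of $D$ stays in $\{x_1>0\}$, so it meets $\Gamma$ by Lemma~\ref{lem:nodal}. But $w_t>0$ on $\Gamma$ by (\ref{eq:bdry}). Hence
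\[
x_1u_{x_N}(x)-(x_N-t)\,u_{x_1}(x)\ge0\qquad\text{for all }x\in D\text{ and all }|t|<1 .
\]
Given $x\in D$, we take $t=x_N$ and find $u_{x_N}(x)\ge0$. By evenness in $x_1$ and continuity, $u_{x_N}\ge0$ in $B$, so $u_{x_N}$ is superharmonic by (\ref{eq:lin}). It is positive on $\partial B\setminus\{\pm e_N\}$ by (\ref{eq:bdry}), and hence in $B$ by the strong maximum principle.

(ii) By (\ref{eq:bdry}), and since $u_{x_1}=0$ where $x_1=0$, the set $\{x\in\partial B:u_{x_1}\ne0\}$ is the union of the four connected sets obtained by prescribing strict signs for $x_1$ and $x_N$ on $\partial B$. By Lemma~\ref{lem:nodal}, each nodal domain of $u_{x_1}$ meets one of these sets, and therefore contains it. So there are at most four nodal domains. On the other hand, the pair $(\sgn x_1,\sgn u_{x_1})$ is constant on each nodal domain, and by (\ref{eq:bdry}) it takes four different values on the four sets. So there are at least four.
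\end{proof}

\section{Uniqueness and antisymmetry for $p$ near $2$}
\label{sec:near2}

Fix a unit vector $e$, and let $Z$ be the closed subspace of $\hza$ formed by the functions which depend only on $|x|$ and $x\cdot e$. By symmetry, $m$ maps $Z$ into the line $\R e$. In view of Proposition~\ref{prop:axial}, part (d) of Theorem~\ref{thm:main} amounts to the following.

\begin{Prop}
\label{prop:near2}
There is $p_1=p_1(N)>2$ such that, for $2\le p<p_1$, any two normalized minimizers $u,v\in Z$ satisfy $v=\pm u$. Moreover, $u\circ\sigma_e=-u$.
\end{Prop}

The reason is that the difference of two minimizers is almost a minimizer when $p$ is near~$2$.

\begin{Lem}
\label{lem:diff}
If $u$ and $v$ are normalized minimizers and $w=u\pm v$, then
\[
\|\nabla w\|_2^2\le(p-1)\Lp\|w\|_p^2 .
\]
\end{Lem}

\begin{proof}
As $-v$ is also a normalized minimizer, it suffices to treat $w=u-v$. We subtract the equations (\ref{eq:EL}) for $u$ and $v$ and test with $w$. The constants drop out because $\int_Bw=0$, and we get
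\[
\|\nabla w\|_2^2=\int_B\bigl(f(u)-f(v)\bigr)w=(p-1)\Lp\int_0^1\Bigl(\int_B|su+(1-s)v|^{p-2}w^2\Bigr)ds .
\]
Since $\|su+(1-s)v\|_p\le1$, H\"older's inequality bounds the inner integral by $\|w\|_p^2$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:near2} (completed)]
If the first assertion fails, there are exponents $q_n\ge2$ with $q_n\to2$, and normalized minimizers $u_n,v_n\in Z$ for $p=q_n$ with $v_n\ne\pm u_n$. Since $\|\nabla u_n\|_2=\|\nabla v_n\|_2$, the two functions
\[
w_n^\pm=\frac{u_n\pm v_n}{\|\nabla(u_n\pm v_n)\|_2}
\]
are orthonormal in $Z$. Along a subsequence they converge weakly to limits $w^\pm\in Z$. Fix a subcritical $q>2$. For large $n$ we have $q_n\le q$, so Lemma~\ref{lem:diff} and $\Lambda_{q_n}\le\Lambda_2$ give
\[
1\le(q_n-1)\Lambda_2\|w_n^\pm\|_q^2 .
\]
We let $n\to\infty$, using the compactness of the embedding $H^1(B)\subset L^q(B)$, and then let $q\to2$. The result is
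\[
1\le\Lambda_2\|w^\pm\|_2^2\le\|\nabla w^\pm\|_2^2\le1 .
\]
Thus the convergence is strong in $Z$, and $w^+$, $w^-$ are orthonormal minimizers for $p=2$. They are then Neumann eigenfunctions with eigenvalue $\Lambda_2$, so all their nontrivial linear combinations are minimizers for $p=2$. Since $m(Z)\subset\R e$, one of these combinations has zero moment. This contradicts Proposition~\ref{prop:axial}.

For the second assertion take $v=-u\circ\sigma_e$, which is a normalized minimizer in $Z$. We have $m(v)=-\sigma_e(m(u))=m(u)\ne0$. This excludes $v=-u$, so $v=u$.
\end{proof}

\section{Loss of antisymmetry for large $p$ in the disk}
\label{sec:large}

It remains to prove part (e) of Theorem~\ref{thm:main}.

\begin{Prop}
\label{prop:large}
Let $N=2$. There is $p_2$ such that, for $p>p_2$, no minimizer of {\rm(\ref{eq:min})} is antisymmetric with respect to a line through the origin.
\end{Prop}

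\begin{proof}
Let $u$ be an antisymmetric normalized minimizer, and put $u_+=\max\{u,0\}$. Then $\|u_+\|_p^p=1/2$ and $\|\nabla u_+\|_2^2=\Lp/2$. The average $c$ of $u_+$ satisfies $0\le c\le\|u\|_2\le(\Lp/\Lambda_2)^{1/2}$. Applying (\ref{eq:min}) to $u_+-c\in\hza$, we find
\begin{equation}
\label{eq:large}
2^{-1/p}=\|u_+\|_p\le\|u_+-c\|_p+c\le2^{-1/2}+(\Lp/\Lambda_2)^{1/2}.
\end{equation}
Now fix an unbounded function $\psi\in\hza$, for instance $\log\log(3/|x|)$ minus its average. As $p\to\infty$ we have $\|\psi\|_p\to\infty$, and so $\Lp\le\|\nabla\psi\|_2^2/\|\psi\|_p^2\to0$. The right-hand side of (\ref{eq:large}) thus tends to $2^{-1/2}$, while the left-hand side tends to $1$. Hence (\ref{eq:large}) fails for all large $p$.
\end{proof}

This completes the proof of Theorem~\ref{thm:main}.

\end{document}
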